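\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assM}{Assumption (M)}
\newtheorem*{assA}{Assumption (A)}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gen}{\mathcal L_N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pf}{Pf}
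\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title[The voter model with a slow membrane in all dimensions]{The voter model with a slow membrane:\\ all dimensions and all membrane strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the diffusive scaling limit of the voter model on $\Z^d$ in which opinions cross a hyperplane at rate $\alpha N^{-\beta}$, for all $d\ge1$ and all $\beta\ge0$. Xue and Zhao obtained the hydrodynamic limit for $d\ge4$, and the fluctuations when in addition $\beta=1$ or $\beta>3/2$. We prove both results for every $d\ge2$ and every $\beta$, with a logarithmic correction to the fluctuation scale when $d=2$. For $d=1$ the law of large numbers fails, and the density converges to a Markov process with explicit Pfaffian moments. The initial profile need only be measurable, and the results extend to membranes of arbitrary shape. We also prove a conjectured bound on the variance of the occupation time of the membrane, and show that it is sharp for $d\ge3$.
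\end{abstract}

\maketitle

\section{Introduction}

A defect which occupies a vanishing fraction of the lattice may survive in the scaling limit of a particle system as a boundary condition. The standard example is the symmetric exclusion process with a bond of rate $\alpha N^{-\beta}$, where $N$ is the scaling parameter. Its density follows the heat equation with no boundary condition if $\beta<1$, with a Robin condition if $\beta=1$, and with a Neumann condition if $\beta>1$ \cite{FGN}. See \cite{EFGNT} for nonequilibrium fluctuations and \cite{FT} for membranes in higher dimensions. For a single random walk the same transition was proved in \cite{EFS}, and a walk with a curved membrane was recently treated in \cite{EFPS}.

In the voter model each site holds an opinion, $0$ or $1$, and copies each of its neighbors at rate one. Presutti and Spohn \cite{PS} proved that for $d\ge3$ the density follows the heat equation and has Ornstein--Uhlenbeck fluctuations. For $d\le2$ the model clusters; see \cite{Lig}, and \cite{CG} for the plane. On the line its scaling limit is the continuum voter model \cite{Ev,HOV}.

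Xue and Zhao \cite{XZ} changed the rate to $\alpha N^{-\beta}$ on the bonds that cross a hyperplane. Working in dimensions $d\ge4$, with product initial measures and a Lipschitz profile, they proved the hydrodynamic limit for all $\beta$, and the convergence of the fluctuation field for $\beta=1$ and for $\beta>3/2$. They conjectured that their results extend to $d=3$ and to the remaining values of $\beta$. They also conjectured that their bound $CN^{d+1}$ on the variance of the occupation time of the membrane can be lowered to $CN^d$ \cite[Remark 5.3]{XZ}. We know of no later progress on these questions.

We prove these conjectures and also settle dimensions one and two. The hydrodynamic limit holds for every $d\ge2$ (Theorem \ref{thm:hl}). It fails for $d=1$, where we identify the random limit (Theorem \ref{thm:one}). The fluctuations are of Ornstein--Uhlenbeck type for every $d\ge2$ and every $\beta\ge0$ (Theorem \ref{thm:fl} and Corollary \ref{cor:flat}). In the plane their size is $N^2/\sqrt{\log N}$. The variance of the occupation time of the membrane has order $N^d$ for $d\ge3$ and $N^2/\log N$ for $d=2$ (Theorem \ref{thm:trace}). In the first three theorems the membrane may be any closed set of Lebesgue measure zero, carrying arbitrary bounded symmetric rates. We only ask that the semigroup of one dual walk converge. This is necessary for a hydrodynamic limit, and it always holds along subsequences.

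The proofs in \cite{XZ} estimate the boundary terms in Dynkin's formula, using the transience of the dual walks in the $d-1$ directions parallel to the membrane. We work with the mild form of the equation, as Nagy \cite{Na} did for exclusion in a random environment, so that no boundary terms appear. There are then two main steps. First, a comparison of Green functions gives a variance bound which has the right order and is uniform over all bounded symmetric rates. It allows us to replace the test functions, on short time intervals, by smooth functions that vanish near the membrane. Second, we find the strength of the noise by applying the generator to one quadratic function of the configuration. This step is in the spirit of Tanaka's formula for collision local times \cite{BEP}. It needs no estimates for four dual walks, and it is the same for $d=2$ as for $d\ge3$. Quadratic variations of voter models in other scaling regimes were computed in \cite{CDP,CCC}. For $d=1$ we use the Pfaffian structure found in \cite{TZ} and extended to inhomogeneous rates in \cite{GPTZ}.

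Section \ref{sec:results} contains the definitions and the statements. Section \ref{sec:prelim} recalls duality and studies the semigroup of the dual walk. The limit of the density is obtained in Section \ref{sec:hl}, and its fluctuations in Section \ref{sec:fl}.

\section{Notation and Results}\label{sec:results}

\subsection{The voter model.}
Let $d\ge1$, and write $x\sim y$ if $x,y\in\Z^d$ are nearest neighbors. Given rates $\xi^N_{x,y}=\xi^N_{y,x}\ge0$, the voter model on $\{0,1\}^{\Z^d}$ has generator
\[
\gen F(\eta)=\sum_{x}\sum_{y\sim x}\xi^N_{x,y}\,[F(\eta^{x,y})-F(\eta)],
\]
where $\eta^{x,y}$ is $\eta$ with the value at $x$ replaced by $\eta(y)$. The \emph{flat membrane} of \cite{XZ}, with parameters $\alpha>0$ and $\beta\ge0$, is the choice
\begin{equation}\label{flat}
\xi^N_{x,y}=\alpha N^{-\beta}\quad\text{if }\{x_1,y_1\}=\{0,1\},\qquad \xi^N_{x,y}=1\quad\text{otherwise.}
\end{equation}
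We denote by $\eta_t$ the process with generator $N^2\gen$ and initial law $\mu_N$, and by $(\mc F_t)$ its filtration. A subscript, as in $\E_\eta$, indicates a deterministic initial state. The time horizon $T>0$ is arbitrary, and constants $C$ never depend on $N$.

We identify a function $f$ on $\Z^d$ with the \emph{step function} $u\mapsto f(\lceil Nu_1\rceil,\dots,\lceil Nu_d\rceil)$ on $\R^d$. The norms $\|\cdot\|_p$ and the pairing $\la\cdot,\cdot\ra$ refer to Lebesgue measure, so $\la f,h\ra=N^{-d}\sum_xf(x)h(x)$ for step functions. Let $\Pi_N$ be the projection onto step functions given by averaging over cells. Define
\[
A_Nf(x)=N^2\sum_{y\sim x}\xi^N_{x,y}[f(y)-f(x)],\qquad P^N_t=e^{tA_N}\Pi_N,\qquad \mc E_N(f)=-\la f,A_Nf\ra .
\]

\begin{assM}
\leavevmode
\begin{itemize}
\item[(M1)] The rates are bounded by a constant $K\ge1$. There is a closed set $\Sigma\subset\R^d$ of Lebesgue measure zero such that, for every compact $\Lambda\subset\R^d\setminus\Sigma$ and all large $N$, we have $\xi^N_{x,y}=1$ whenever $x/N\in\Lambda$ and $y\sim x$.
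\item[(M2)] For all $t\ge0$ and $H\in L^2$, the limit $T_tH=\lim_NP^N_tH$ exists in $L^2$.
\end{itemize}
\end{assM}

\begin{proposition}\label{prop:semi}
\leavevmode
\begin{enumerate}[(i)]
\item Under (M1), every subsequence has a further subsequence along which (M2) holds.
\item Under (M), $(T_t)$ defines a strongly continuous contraction semigroup on $L^p$ for $p=1,2$. It is symmetric and preserves positivity and integrals. For $H\in L^p$ we have $P^N_tH\to T_tH$ in $L^p$, locally uniformly in $t\ge0$.
\item The flat membrane satisfies (M) for all $d,\alpha,\beta$. In this case $(T_t)$ is the semigroup of the form
\[
\mc E(H)=\int_{\{u_1\ne0\}}|\nabla H|^2\,du+\alpha\one_{\{\beta=1\}}\int_{\{u_1=0\}}(H^+-H^-)^2\,dS,
\]
whose domain is the Sobolev space $\mc H^1(\R^d)$ if $\beta<1$ and $\mc H^1(\R^d\setminus\{u_1=0\})$ if $\beta\ge1$. Here $H^\pm$ are the traces from the two sides.
\end{enumerate}
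\end{proposition}

Thus for the flat membrane $T_t$ solves the heat equation $\partial_t\rho=\Delta\rho$. There is no boundary condition if $\beta<1$. Otherwise the condition on $\{u_1=0\}$ is
\begin{equation}\label{bc}
\partial_{u_1}\rho^+=\partial_{u_1}\rho^-=\alpha(\rho^+-\rho^-)\quad\text{if }\beta=1,\qquad
\partial_{u_1}\rho^+=\partial_{u_1}\rho^-=0\quad\text{if }\beta>1.
\end{equation}

\subsection{Hydrodynamic limit.}
Let $\mc K=\{\varrho\in L^\infty(\R^d):0\le\varrho\le1\}$ with the weak-$*$ topology. It is compact and metrizable. Configurations, viewed as step functions, are elements of $\mc K$. Their convergence in $\mc K$ is equivalent to vague convergence of the empirical measures $N^{-d}\sum_x\eta(x)\delta_{x/N}$.

\begin{assA}
Under $\mu_N$, the configuration $\eta_0$ converges in probability in $\mc K$ to some deterministic $\rho_0\in\mc K$.
\end{assA}

We let $T_t$ act on $L^\infty$ by duality and put $\rho_t=T_t\rho_0$.

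\begin{theorem}\label{thm:hl}
Let $d\ge2$ and assume (M) and (A). Then for every $H\in L^1$,
\[
\sup_{0\le t\le T}|\la\eta_t,H\ra-\la\rho_t,H\ra|\longrightarrow0\qquad\text{in probability.}
\]
\end{theorem}

\begin{remark}
Given (M1), condition (M2) is necessary. Indeed, for the product measure with means $\Pi_N\rho_0$ we have $\E\la\eta_t,H\ra=\la\rho_0,P^N_tH\ra$. If $\eta_t$ converges in law for all $\rho_0$ and $t$, then the subsequential limits in Proposition \ref{prop:semi}(i) all agree.
\end{remark}

Now let $d=1$. For $\varrho\in\mc K$ put $\sigma=2\varrho-1$ and
\begin{equation}\label{kernel}
m_t=T_t\sigma,\qquad k_t=1-(T_t\otimes T_t)\Phi,\qquad \Phi(u,v)=\sgn(v-u)\,[1-\sigma(u)\sigma(v)].
\end{equation}
For $u_1<\dots<u_n$, form the antisymmetric matrix with entries $k_t(u_i,u_j)$ for $i<j$. If $n$ is odd, add an index $n+1$, with entry $m_t(u_i)$ in position $(i,n+1)$. Let $\Pf^\varrho_t(u_1,\dots,u_n)$ be the Pfaffian of this matrix, extended to a symmetric function on $\R^n$.

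\begin{theorem}\label{thm:one}
Let $d=1$ and assume (M) and (A). Then $(\eta_t)$ converges in law in $D([0,T],\mc K)$ to a continuous Feller process $(\zeta_t)$ started from $\rho_0$. Its transition probabilities are determined by
\begin{equation}\label{moments}
E\Big[\prod_{i=1}^n\la2\zeta_t-1,H_i\ra\,\Big|\,\zeta_0=\varrho\Big]=\int_{\R^n}\Pf^\varrho_t(u_1,\dots,u_n)\prod_{i=1}^nH_i(u_i)\,du,\qquad H_i\in L^1 .
\end{equation}
For each $t>0$, almost surely, $\zeta_t$ takes only the values $0$ and $1$ and has finitely many jumps in every compact interval disjoint from $\Sigma$. Its mean is $\rho_t$. In particular $\zeta_t$ is not deterministic unless $\rho_t(1-\rho_t)=0$ almost everywhere.
\end{theorem}

\subsection{Fluctuations.}
Let $\mathsf Lf(x)=\sum_{y\sim x}[f(y)-f(x)]$, and let $q_r(z)$ be the kernel of $e^{r\mathsf L}$. Put
\[
g(R)=\int_0^Rq_{2r}(0)\,dr,\qquad g_N=g(N^2),\qquad a_N=(g_NN^{d-2})^{1/2}.
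\]
Let $\gamma_d$ be the return probability of simple random walk on $\Z^d$. Since $q_r(0)\sim(4\pi r)^{-d/2}$,
\begin{equation}\label{gN}
g_N\asymp N\quad(d=1),\qquad g_N\sim\frac{\log N}{4\pi}\quad(d=2),\qquad g_N\to\frac1{4d(1-\gamma_d)}\quad(d\ge3).
\end{equation}
For $H\in L^1$ we consider the fluctuation field and its conditionally centered version,
\[
\mc Y^N_t(H)=a_N\la\eta_t-\E[\eta_t],H\ra,\qquad \mc Z^N_t(H)=a_N\la\eta_t-\E[\eta_t\,|\,\eta_0],H\ra .
\]

\begin{definition}[Test functions]
An \emph{approximation} of $H\in L^2$ is a sequence of integrable step functions $H_N$ that converges to $H$ in $L^2$. It is \emph{regular} if $\sup_N\mc E_N(H_N)<\infty$.
\end{definition}

\begin{definition}[The limiting field]
Let $W$ be a space-time white noise and let $\chi_s=\rho_s(1-\rho_s)$. For $H\in L^2$ set
\[
\mc Z_t(H)=\int_0^t\!\!\int_{\R^d}T_{t-s}H(u)\sqrt{\chi_s(u)}\;W(ds,du).
\]
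\end{definition}

\begin{theorem}\label{thm:fl}
Let $d\ge2$ and assume (M) and (A).
\begin{enumerate}[(i)]
\item Jointly for finitely many times and approximations, $\mc Z^N_t(H_N)$ converges in law to $\mc Z_t(H)$, and the covariances converge. The conditional law given $\eta_0$ converges in probability to the same limit. For $n$ regular approximations the processes converge in law in $D([0,T],\R^n)$, and the limit is continuous.
\item Suppose also that $\E[\mc Y^N_0(H)^2]\le C\|H\|_2^2$ for all $H$, so that $\mc Y_0^N$ extends to $L^2$, and that the finite-dimensional laws of $\mc Y^N_0$ converge to those of a field $\mc Y_0$. Then
\[
\mc Y^N_t(H_N)\Longrightarrow\mc Y_0(T_tH)+\mc Z_t(H),
\]
where $\mc Y_0$ is independent of $W$. The convergence is joint for finitely many times and approximations, and holds in $D([0,T],\R^n)$ for regular approximations.
\end{enumerate}
\end{theorem}

If $\mu_N$ is a product measure, possibly deterministic, then
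\begin{equation}\label{product}
\E[\mc Y^N_0(H)^2]\le g_NN^{-2}\|H\|_2^2,
\end{equation}
so (ii) applies with $\mc Y_0=0$.

For the flat membrane we use the test spaces of \cite{XZ}. If $\beta<1$, let $\mc S_\beta$ be the Schwartz space. If $\beta\ge1$, let $\mc S_\beta$ consist of the functions $H$ whose restrictions to $\{u_1\le0\}$ and $\{u_1>0\}$ extend to Schwartz functions, and for which $\partial_{u_1}^{2k}H$ satisfies \eqref{bc} for every $k\ge0$.

\begin{corollary}\label{cor:flat}
Consider the flat membrane with any $d\ge2$, $\alpha>0$ and $\beta\ge0$, and let $\mu_N$ be product measures satisfying (A). Put
\[
(b_N,\kappa_d)=\big(N^{1+d/2},\,4d(1-\gamma_d)\big)\ \text{ if }d\ge3,\qquad (b_N,\kappa_2)=\big(N^2/\sqrt{\log N},\,4\pi\big)\ \text{ if }d=2.
\]
Then the fields $H\mapsto b_N^{-1}\sum_x(\eta_t(x)-\E[\eta_t(x)])H(x/N)$ converge in law in $D([0,T],\mc S_\beta')$ to $\mc Y=\sqrt{\kappa_d}\,\mc Z$. This is the generalized Ornstein--Uhlenbeck process
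\[
\partial_t\mc Y_t=\Delta\mc Y_t+\sqrt{\kappa_d\,\rho_t(1-\rho_t)}\;\dot W_t,\qquad\mc Y_0=0,
\]
with the equation tested against $\mc S_\beta$.
\end{corollary}

The last result concerns the membrane itself. Write $x^\perp=(x_2,\dots,x_d)$.

\begin{theorem}\label{thm:trace}
In the setting of Corollary \ref{cor:flat}, let $t>0$ and let $H$ be a Schwartz function on $\R^{d-1}$. Then
\[
\lim_{N\to\infty}\frac{g_N}{N^d}\Var\Big(\int_0^t\sum_{x:\,x_1=0}\eta_s(x)H(x^\perp/N)\,ds\Big)
\]
exists and is finite. It is given by \eqref{Vt} below, and it is positive if $H\not\equiv0$ and $\rho_0$ is bounded away from $0$ and $1$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Duality.}
Let $p_t(x,y)$ be the transition probability of the walk with generator $A_N$. It is symmetric. Let $\tau_{x,y}$ be the meeting time of two independent such walks started from $x$ and $y$. Duality with coalescing walks \cite[Chapter V]{Lig} gives $\E_\eta[\eta_t]=P^N_t\eta$ and
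\begin{equation}\label{duality}
|\Cov_\eta(\eta_t(x),\eta_t(y))|\le\P(\tau_{x,y}\le t),\qquad\P_\eta(\eta_t(x)\ne\eta_t(y))\le\P(\tau_{x,y}>t).
\end{equation}
For $s\le t$ and $f\in L^1$ define
\[
\mc Z^N_{s,t}(f)=a_N\big(\la\eta_t,f\ra-\la\eta_s,P^N_{t-s}f\ra\big).
\]
This variable has conditional mean zero given $\mc F_s$, and $\mc Z^N_{0,t}=\mc Z^N_t$. For $r\le s\le t$,
\begin{equation}\label{split}
\mc Z^N_{r,t}(f)=\mc Z^N_{r,s}(P^N_{t-s}f)+\mc Z^N_{s,t}(f),\qquad \mc Y^N_t(f)=\mc Y^N_0(P^N_tf)+\mc Z^N_t(f).
\end{equation}
In each identity the two summands are orthogonal in $L^2(\P)$.

All these fields depend on $f$ only through $\Pi_Nf$. We write $f_x$ for the value of $\Pi_Nf$ at the site $x$, and $A_Nf$ for $A_N\Pi_Nf$. The opinion at $x$ flips at rate $N^2c_x(\eta)$, where
\[
c_x(\eta)=\sum_{y\sim x}\xi^N_{x,y}(\eta(x)-\eta(y))^2\le2dK .
\]
Hence
\[
\mc M^N_t(f)=a_N\Big(\la\eta_t-\eta_0,f\ra-\int_0^t\la\eta_s,A_Nf\ra\,ds\Big)
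\]
is a martingale with predictable quadratic variation
\begin{equation}\label{qv}
\la\mc M^N(f)\ra_t=g_N\int_0^tN^{-d}\sum_xf_x^2\,c_x(\eta_s)\,ds .
\end{equation}
Since $\int_0^{t-s}P^N_rA_Nf\,dr=P^N_{t-s}f-\Pi_Nf$, we have
\begin{equation}\label{ZM}
\mc Z^N_{s,t}(f)=\mc M^N_t(f)-\mc M^N_s(f)+\int_s^t\mc Z^N_{s,r}(A_Nf)\,dr .
\end{equation}
No two sites flip at the same time. So the jumps of $\mc M^N(f)$, $\mc Z^N(f)$ and $\mc Y^N(f)$ are at most
\begin{equation}\label{jumps}
a_NN^{-d}\sup_x|f_x|\le\sqrt{g_N}\,N^{-1}\|f\|_2 .
\end{equation}

\subsection{Convergence of the semigroup.}
Let $\mc C=C_c^\infty(\R^d\setminus\Sigma)$. Since $\Sigma$ is closed and null, $\mc C$ is dense in $L^1$ and in $L^2$. For $H\in\mc C$ and large $N$, the function $A_NH=N^2\mathsf L\Pi_NH$ is bounded uniformly in $N$ and is supported in a fixed compact set.

\begin{proof}[Proof of Proposition \ref{prop:semi}]
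(i) and (ii). Fix $H\in\mc C$ and put $f^N_t=P^N_tH$. The operator $e^{tA_N}$ contracts $\mc E_N$ and every $L^p$ norm. Therefore $\|f^N_t\|_\infty+\mc E_N(f^N_t)\le C$, and $t\mapsto f^N_t$ is Lipschitz in $L^1$ and in $L^2$, uniformly in $N$.

We control the tails by the Davies--Gaffney argument. Let $w(x)=\exp(\min\{|x|/N,R\})$. Sum by parts and use $(a-b)(v^2a-v'^2b)=(va-v'b)^2-ab(v-v')^2$ to get
\[
\frac d{dt}\|wf^N_t\|_2^2\le N^{2-d}\sum_x\sum_{y\sim x}\xi^N_{x,y}f^N_t(x)f^N_t(y)(w(x)-w(y))^2\le C\|wf^N_t\|_2^2 .
\]
Gronwall's inequality and the limit $R\to\infty$ give $\int e^{2|u|}f^N_t(u)^2du\le Ce^{Ct}$.

On a closed cube $\Lambda$ disjoint from $\Sigma$, the energy bound gives
\[
\|f^N_t(\cdot+v)-f^N_t\|_{L^2(\Lambda)}\le C(|v|+N^{-1})
\]
for small $v\in\R^d$ and large $N$. By the Kolmogorov--Riesz theorem, $(f^N_t)_N$ is precompact in $L^2(\Lambda)$. The uniform bound controls a small neighborhood of $\Sigma$ within any ball, and the tail bound controls the complement of a large ball. So $(f^N_t)_N$ is precompact in $L^1(\R^d)$ and in $L^2(\R^d)$.

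Apply the Arzel\`a--Ascoli theorem and a diagonal argument over a countable subset of $\mc C$ dense in both spaces, and extend by contractivity. This proves (i), with convergence in both spaces, locally uniformly in $t$. Under (M2) the subsequential limits agree, so the whole sequence converges in this sense. The other properties in (ii) are inherited from $P^N_t$, and $T_0$ is the identity because $\Pi_NH\to H$.

(iii) This is a form of the invariance principle of \cite{EFS}; we include a short proof. Condition (M1) is clear. Both $P^N_t$ and the semigroup of $\mc E$ are tensor products of one-dimensional semigroups, the homogeneous factors being the case $(\alpha,\beta)=(1,0)$. So let $d=1$.

Fix $\lambda>0$ and $H\in L^2$. Put $f_N=(\lambda-A_N)^{-1}\Pi_NH$, $\alpha_N=\alpha N^{1-\beta}$ and $\nabla f(x)=f(x+1)-f(x)$. For every square-integrable step function $\varphi_N$,
\begin{equation}\label{resolvent}
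\lambda\la f_N,\varphi_N\ra+N\sum_{x\ne0}\nabla f_N(x)\nabla\varphi_N(x)+\alpha_N\nabla f_N(0)\nabla\varphi_N(0)=\la H,\varphi_N\ra .
\end{equation}
The choice $\varphi_N=f_N$ shows that $\alpha_N(\nabla f_N(0))^2\le C$, and that the linear interpolations of $f_N$ on the two half-lines are bounded in $\mc H^1(\R\setminus\{0\})$. Along a subsequence they converge weakly to some $f$. The values of $f_N$ at the sites $0$ and $1$ then converge to $f^-$ and $f^+$. If $\beta<1$, then $\alpha_N\to\infty$, and so $f\in\mc H^1(\R)$.

Now take $\varphi_N(x)=\varphi(x/N)$, where $\varphi$ has compact support, is left continuous, and is smooth up to the origin on each side. If $\beta<1$, take $\varphi$ smooth on $\R$. These functions are dense in the domain of $\mc E$. The third term in \eqref{resolvent} is $O(\sqrt{\alpha_N}/N)$ if $\beta<1$, tends to $\alpha(f^+-f^-)(\varphi^+-\varphi^-)$ if $\beta=1$, and tends to zero if $\beta>1$. Thus $\lambda\la f,\varphi\ra+\mc E(f,\varphi)=\la H,\varphi\ra$ in all cases. Since $f_N=\int_0^\infty e^{-\lambda t}P^N_tH\,dt$, every subsequential limit in (i) has the resolvent of $\mc E$. This proves (iii).
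\end{proof}

\section{Hydrodynamic limits}\label{sec:hl}

\subsection{Proof outline.}
We first deduce Theorem \ref{thm:hl} from the two lemmas below. For $H\in L^1\cap L^2$,
\[
\la\eta_t,H\ra=\la\eta_0,P^N_tH\ra+a_N^{-1}\mc Z^N_t(H).
\]
By (A) and the convergence $P^N_tH\to T_tH$ in $L^1$, the first term tends to $\la\rho_t,H\ra$ in probability. Cutting $[0,t]$ into intervals of length at most one, we get $\E[\mc Z^N_t(H)^2]\le C(1+t)\|H\|_2^2$ from \eqref{split} and Lemma \ref{lem:var}. If $d\ge2$, then $a_N\to\infty$, so $\eta_t\to\rho_t$ in probability for each $t$. By Lemma \ref{lem:tight} the convergence holds in $D([0,T],\mc K)$. The limit is continuous and deterministic, so the convergence is uniform in time. This proves Theorem \ref{thm:hl}.

For $d=1$ the sequence $a_N$ is bounded and the second term survives. That case is treated in Subsection \ref{subsec:one}.

\subsection{Variance estimate.}
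The next lemma uses only the symmetry of the rates and the bound $\xi^N\le K$.

\begin{lemma}\label{lem:var}
There is $C_0=C_0(d,K)$ such that, for all $N$, $\eta$, $0<t\le1$ and $f\in L^1\cap L^2$,
\[
\E_\eta[\mc Z^N_t(f)^2]\le v_N(t)\|f\|_2^2,\qquad\text{where } v_N(t)=\frac{C_0\,t\,g_N}{g(1\vee tN^2)} .
\]
In every dimension $v_N(t)\le Ct^{1/2}$. If $d\ge2$, then
\begin{equation}\label{vN}
v_N(t)\le Ct^{3/4}\qquad\text{and}\qquad\lim_{N\to\infty}v_N(t)=C_0t .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $tN^2\le1$. The quadratic variation of the martingale $s\mapsto a_N\la\eta_s,P^N_{t-s}f\ra$ gives
\[
\E_\eta[\mc Z^N_t(f)^2]=g_N\int_0^tN^{-d}\sum_x(P^N_{t-s}f)_x^2\,\E_\eta[c_x(\eta_s)]\,ds\le2dK\,t\,g_N\|f\|_2^2 .
\]

Now let $tN^2>1$. The expected discounted time that two independent walks spend together is
\[
R(x,y)=\int_0^\infty e^{-r/t}\sum_zp_r(x,z)p_r(y,z)\,dr=\int_0^\infty e^{-r/t}p_{2r}(x,y)\,dr .
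\]
Thus $\sum_yR(x,y)=t$, and $R$ is the matrix of $(t^{-1}-2A_N)^{-1}$. The strong Markov property at $\tau_{x,y}$ gives
\[
R(x,y)\ge e^{-1}\,\P(\tau_{x,y}\le t)\,\inf_zR(z,z).
\]
We have $0\le-A_N\le-KN^2\mathsf L$ on $\ell^2(\Z^d)$, and inversion reverses the order of positive operators. Hence
\[
R(z,z)\ge\int_0^\infty e^{-r/t}q_{2KN^2r}(0)\,dr\ge\frac{g(tN^2)}{eKN^2}.
\]
It follows that $\sum_y\P(\tau_{x,y}\le t)\le e^2KtN^2/g(tN^2)$ for every $x$. By \eqref{duality} and $2|f_xf_y|\le f_x^2+f_y^2$,
\[
\E_\eta[\mc Z^N_t(f)^2]\le a_N^2N^{-2d}\sum_xf_x^2\sum_y\P(\tau_{x,y}\le t)\le\frac{e^2K\,t\,g_N}{g(tN^2)}\|f\|_2^2 .
\]

It remains to bound $v_N$. If $d=1$, then $g(r)\asymp\sqrt r$ for $r\ge1$, so $v_N(t)\le C\sqrt t$. If $d\ge2$, then $q_{2r}(0)\le C/r$, so $g_N-g(1\vee tN^2)\le C\log(1/t)$ and $v_N(t)\le Ct(1+\log(1/t))$. Finally, the asymptotics of $q_r(0)$ give
\begin{equation}\label{slowvar}
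\lim_{N\to\infty}g(tN^2)/g_N=1\qquad\text{for }t>0,\ d\ge2,
\end{equation}
which completes the proof of \eqref{vN}.
\end{proof}

The bound is uniform in $\eta$. By the strong Markov property it therefore applies to $\mc Z^N_{S,S+t}(f)$ for any bounded stopping time $S$.

\subsection{Tightness.}

\begin{lemma}\label{lem:tight}
For every $d\ge1$, the laws of $(\eta_t)$ are tight in $D([0,T],\mc K)$, and all limit points are carried by continuous paths.
\end{lemma}

\begin{proof}
Since $\mc K$ is compact, it suffices to prove this for $\la\eta_t,H\ra$ with $H\in\mc C$. Let $S\le T$ be a stopping time and let $0<\theta\le1$. Then
\[
\la\eta_{S+\theta}-\eta_S,H\ra=\la\eta_S,P^N_\theta H-H\ra+a_N^{-1}\mc Z^N_{S,S+\theta}(H).
\]
The first term is at most $\theta\|A_NH\|_1\le C\theta$ in absolute value. The second has second moment at most $C\sqrt\theta$, because $\inf_Na_N>0$. Aldous' criterion \cite{Al} gives tightness. The jumps are at most $N^{-d}\|H\|_\infty$, so the limits are continuous.
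\end{proof}

\subsection{Dimension one.}\label{subsec:one}

\begin{proof}[Proof of Theorem \ref{thm:one}]
\emph{Step 1: the formula on the lattice.} We follow the argument of \cite{TZ,GPTZ}. Fix a configuration $\eta$ and write $\sigma_t=2\eta_t-1$. Define $m^N_t$ and $k^N_t$ by \eqref{kernel}, with $\eta$ and $P^N_t$ in place of $\varrho$ and $T_t$. Let $\Pf^N_t$ be the corresponding Pfaffian. We claim that
\begin{equation}\label{latticePf}
\E_\eta[\sigma_t(x_1)\cdots\sigma_t(x_n)]=\Pf^N_t(x_1,\dots,x_n)\qquad\text{for }x_1\le\dots\le x_n .
\end{equation}

At strictly ordered points, both sides solve $\partial_t\psi=\sum_iA_N^{(i)}\psi$, where $A_N^{(i)}$ acts on $x_i$. For the left side this follows from the form of $\gen$. For the right side, each variable occurs in exactly one factor of each term of the Pfaffian, and $m^N_t$ and $k^N_t$ solve the equation in one and two variables. The equation involves only the values of $\psi$ at weakly ordered points.

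The two sides agree at $t=0$, because the antisymmetric matrix of even size with entries $s_is_j$, $i<j$, has Pfaffian $\prod_is_i$. If $x_i=x_{i+1}$, both sides reduce to the same expressions with these two variables removed. On the left this is because $\sigma_t(x_i)^2=1$. On the right, $k^N_t(x,x)=1$ by the antisymmetry of $\Phi$. We subtract row and column $i$ from row and column $i+1$, and expand along the latter.

By induction on $n$, the difference of the two sides vanishes at points with a repeated coordinate. On the strictly ordered points it then solves a linear equation in $\ell^\infty$, with a bounded operator and zero initial value. This proves \eqref{latticePf}.

\emph{Step 2: convergence.} Let $\eta^N\to\varrho$ in $\mc K$, possibly along a subsequence. Tensor products of bounded weak-$*$ convergent sequences converge weak-$*$. Multiplication by a fixed bounded function also preserves this convergence. Hence the functions $\Phi$ built from $\eta^N$ converge weak-$*$ to the one built from $\varrho$. By Proposition \ref{prop:semi}, $P^N_t\otimes P^N_t\to T_t\otimes T_t$ strongly on $L^1(\R^2)$. So $k^N_t\to k_t$, and likewise $m^N_t\to m_t$, in the weak-$*$ sense. On each of the $n!$ ordered regions of $\R^n$, the Pfaffian is a signed sum of tensor products of these functions. Therefore $\E_{\eta^N}[\prod_i\la\sigma_t,H_i\ra]$ converges to the right side of \eqref{moments}. By the same argument, that right side is continuous in $\varrho$.

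Polynomials in the functionals $\la\cdot,H\ra$ are dense in $C(\mc K)$, and every $\varrho\in\mc K$ is a limit of configurations. Thus \eqref{moments} defines probability kernels $Q_t$ on $\mc K$ which preserve $C(\mc K)$. By compactness of $\mc K$,
\[
\sup_\eta|\E_\eta[F(\eta_t)]-Q_tF(\eta)|\longrightarrow0\qquad\text{for }F\in C(\mc K).
\]
The Markov property now shows that $(Q_t)$ is a semigroup. It also shows that the finite-dimensional laws of $(\eta_t)$ converge to those of the Markov process with this semigroup started from $\rho_0$. Lemma \ref{lem:tight} gives convergence in $D([0,T],\mc K)$ and continuity of the paths. The case $n=1$ of \eqref{moments} gives the mean.

\emph{Step 3: the values of $\zeta_t$.} Fix $t>0$ and a compact interval $I$ disjoint from $\Sigma$. Choose $b>0$ such that the closed $3b$-neighborhood of $I$ is also disjoint from $\Sigma$. Let $x/N$ be within distance $b$ of $I$. For large $N$, the dual walks from $x$ and $x+1$ can be coupled with walks of generator $N^2\mathsf L$ until one of them has moved a distance $bN$.

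Let $\tilde\tau$ be the meeting time of these homogeneous walks. The reflection principle gives $\P(\tilde\tau>s)\le C/(N\sqrt s)$, so $\E[\tilde\tau\wedge t]\le C/N$. By Doob's inequality, the probability that one of them moves a distance $bN$ by time $\tilde\tau\wedge t$ is at most $4b^{-2}\E[\tilde\tau\wedge t]$. Hence $\P(\tau_{x,x+1}>t)\le C/N$. By \eqref{duality}, the expected number of jumps of $\eta_t$ in $I$ is bounded in $N$.

The profiles which on $I$ are $\{0,1\}$-valued with at most $n$ jumps form a closed subset of $\mc K$. So $\zeta_t$ belongs to this set with probability at least $1-C/n$. Let $n\to\infty$, and let $I$ range over the intervals with rational endpoints.
\end{proof}

\section{Nonequilibrium fluctuations}\label{sec:fl}

Throughout this section $d\ge2$, and (M) and (A) are in force.

\subsection{Proof outline.}
We derive Theorem \ref{thm:fl} and its corollary from Lemmas \ref{lem:qv}, \ref{lem:approx} and \ref{lem:tight2}, which are proved afterwards.

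\begin{proof}[Proof of Theorem \ref{thm:fl}]
Put $\mc M_t(f)=\int_0^t\!\int f\sqrt{\chi_s}\,dW$. We use the martingale central limit theorem \cite[Theorem 7.1.4]{EK} in the following form. Consider vector martingales started from zero, with jumps bounded by constants tending to zero. Suppose their predictable covariations are continuous and converge in probability to a continuous deterministic function. Then they converge in law to the Gaussian martingale with that covariation. By \eqref{jumps}, Lemma \ref{lem:qv} and polarization, $\mc M^N(f)\Rightarrow\mc M(f)$ jointly for finitely many $f\in\mc C$. The covariances converge too, since the convergence in Lemma \ref{lem:qv} is in $L^1(\P)$.

Fix $t>0$, $H\in L^2$ and $\eps>0$. The semigroup $T_t$ is strongly continuous and $\mc C$ is dense. So there are $m\ge1$ and $\varphi_1,\dots,\varphi_m\in\mc C$ such that, with $s_j=jt/m$,
\begin{equation}\label{phij}
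\|T_{t-s}H-\varphi_j\|_2\le\eps\qquad\text{for }s\in[s_{j-1},s_j].
\end{equation}
By It\^o's isometry, $\mc Z_t(H)$ is within $\eps\sqrt t$ of $\sum_j[\mc M_{s_j}(\varphi_j)-\mc M_{s_{j-1}}(\varphi_j)]$ in mean square norm. Lemma \ref{lem:approx} is the corresponding estimate for $\mc Z^N_t(H_N)$. Letting $N\to\infty$ and then $\eps\to0$, we obtain the convergence of the finite-dimensional laws and of the covariances.

This applies in particular to every deterministic sequence $\eta^N\to\rho_0$. Since $\eta_0\to\rho_0$ in probability, the conditional laws given $\eta_0$ converge in probability. Lemma \ref{lem:tight2} completes the proof of (i).

For (ii), use the second identity in \eqref{split}. We have
\[
\E\big[\mc Y^N_0(P^N_tH_N-T_tH)^2\big]\le C\|P^N_tH_N-T_tH\|_2^2\longrightarrow0 .
\]
Moreover $\mc Y^N_0(T_tH)$ is a function of $\eta_0$, so by (i) it is asymptotically independent of $\mc Z^N$. This gives the finite-dimensional limit, and Lemma \ref{lem:tight2} gives tightness.
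\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:flat}]
For $H\in\mc S_\beta$, the functions $H_N(x)=H(x/N)$ approximate $H$. The bonds off the membrane contribute $O(1)$ to $\mc E_N(H_N)$. The bonds of the membrane contribute
\[
\alpha N^{2-d-\beta}\sum_{x^\perp}\big[H_N(1,x^\perp)-H_N(0,x^\perp)\big]^2 .
\]
This is $O(N^{1-\beta})$ if $\beta\ge1$. It is $O(N^{-1-\beta})$ if $\beta<1$, because $H$ is then smooth. So the approximation is regular, and Theorem \ref{thm:fl}(ii) applies by \eqref{product}.

The space $\mc S_\beta$ is a nuclear Fr\'echet space; for $\beta\ge1$ it is a closed subspace of the product of the Schwartz spaces of two closed half-spaces. For such a space, tightness of each tested process and convergence of the finite-dimensional laws imply convergence in $D([0,T],\mc S_\beta')$ \cite{Mi}. The values of $b_N$ and $\kappa_d$ come from \eqref{gN}.

Integration by parts gives $\mc E(H,\varphi)=-\la\Delta H,\varphi\ra$ for $H\in\mc S_\beta$ and $\varphi$ in the domain of $\mc E$. So $H$ is in the domain of the generator of $T_t$, which acts on it as $\Delta$. The stochastic Fubini theorem then gives $\mc Z_t(H)=\int_0^t\mc Z_s(\Delta H)\,ds+\mc M_t(H)$, which is the stated equation.
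\end{proof}

\subsection{Limit theorems.}
We begin with the strength of the noise away from the membrane.

\begin{lemma}\label{lem:qv}
For $f\in\mc C$ and $t\ge0$, we have $\la\mc M^N(f)\ra_t\to\int_0^t\la\chi_s,f^2\ra\,ds$ in $L^1(\P)$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. The constants below do not depend on $\eps$. Let $h(z)=\int_0^{\eps N^2}q_{2r}(z)\,dr$. For every unit vector $e\in\Z^d$,
\begin{equation}\label{h}
2\mathsf Lh=q_{2\eps N^2}-\one_{\{0\}},\qquad\sum_zh(z)=\eps N^2,\qquad\sum_z|h(z+e)-h(z)|\le C\sqrt\eps\,N .
\end{equation}
For the last bound, note that $q_r$ is a product of unimodal one-dimensional kernels with maximum at most $Cr^{-1/2}$. So $\sum_z|q_r(z+e)-q_r(z)|\le Cr^{-1/2}$.

Put $J(x,y)=(\eta(x)-\eta(y))^2$ and $w(x,y)=f_xf_y\,h(x-y)$. We apply Dynkin's formula to the local function
\[
F(\eta)=N^{-d-2}\sum_{x,y}w(x,y)J(x,y).
\]
Let $L_x$ and $L_y$ denote $N^{-2}A_N$ acting on the first and on the second variable. Then
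\begin{equation}\label{LJ}
\gen J(x,y)=(L_x+L_y)J(x,y)-2c_x(\eta)\one_{\{x=y\}} .
\end{equation}
Indeed, for $x\ne y$, when $x$ copies $z$ the value $J(x,y)$ becomes $J(z,y)$, and similarly for $y$. On the diagonal the left side vanishes, while $(L_x+L_y)J$ equals $2c_x(\eta)$.

We insert \eqref{LJ} into $\gen F$ and move $L_x+L_y$ onto $w$ by symmetry. For large $N$, every bond that touches the support of $\Pi_Nf$ has rate one. Therefore
\[
L_xw(x,y)=f_xf_y\,\mathsf Lh(x-y)+f_y\Big\{h(x-y)\sum_e(f_{x+e}-f_x)+\sum_e(f_{x+e}-f_x)\big[h(x+e-y)-h(x-y)\big]\Big\},
\]
where $e$ runs over the $2d$ unit vectors. Here $\sum_e(f_{x+e}-f_x)=O(N^{-2})$ and $f_{x+e}-f_x=O(N^{-1})$. By \eqref{h}, the absolute values of the terms $f_y\{\cdots\}$ sum over $x$ and $y$ to at most $C\sqrt\eps N^d$. The same holds for $L_yw$. The term $\one_{\{0\}}$ in \eqref{h} contributes nothing, since $J(x,x)=0$. Thus, uniformly in $\eta$,
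\begin{equation}\label{LF}
N^2\gen F(\eta)=B_N(\eta)-2g(\eps N^2)N^{-d}\sum_xf_x^2\,c_x(\eta)+O(\sqrt\eps),
\end{equation}
where
\[
B_N(\eta)=N^{-d}\sum_{x,y}f_xf_y\,q_{2\eps N^2}(x-y)\,[\eta(x)+\eta(y)-2\eta(x)\eta(y)].
\]

By \eqref{h} we have $|F|\le C\eps$, and a flip at $z$ changes $F$ by at most $C\eps N^{-d}|f_z|$. So the Dynkin martingale of $F$ has second moment at most $C\eps^2N^{2-d}\le C\eps^2$ at time $t$. Integrating \eqref{LF} in time and recalling \eqref{qv}, we get for large $N$
\begin{equation}\label{tanaka}
\E\Big|\frac{2g(\eps N^2)}{g_N}\la\mc M^N(f)\ra_t-\int_0^tB_N(\eta_s)\,ds\Big|\le C\sqrt\eps .
\end{equation}

By the local central limit theorem, $B_N(\eta)-B^\eps(\eta)\to0$ uniformly in $\eta$, where
\[
B^\eps(\varrho)=2\big\la f\varrho,\,e^{2\eps\Delta}(f(1-\varrho))\big\ra
\]
and $e^{r\Delta}$ is the heat semigroup of $\R^d$ without a membrane. The function $B^\eps$ is continuous on $\mc K$ and bounded by $2\|f\|_2^2$. By Theorem \ref{thm:hl}, \eqref{slowvar} and \eqref{tanaka},
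\[
\limsup_{N\to\infty}\E\Big|2\la\mc M^N(f)\ra_t-\int_0^tB^\eps(\rho_s)\,ds\Big|\le C\sqrt\eps .
\]
As $\eps\to0$ we have $B^\eps(\rho_s)\to2\la\chi_s,f^2\ra$ for each $s$. Dominated convergence finishes the proof.
\end{proof}

The next lemma shows that the membrane produces no noise of its own.

\begin{lemma}\label{lem:approx}
Let $H_N$ approximate $H\in L^2$, and let $\varphi_1,\dots,\varphi_m\in\mc C$ satisfy \eqref{phij}. Then
\[
\limsup_{N\to\infty}\E\Big[\Big(\mc Z^N_t(H_N)-\sum_{j=1}^m\big[\mc M^N_{s_j}(\varphi_j)-\mc M^N_{s_{j-1}}(\varphi_j)\big]\Big)^2\Big]\le2C_0\,t\,\eps^2 .
\]
\end{lemma}

\begin{proof}
Refine the partition $(s_j)$ to a partition $t_k=k\delta$ with $\delta\le1$. Put $\psi_k=\varphi_j$ if $[t_{k-1},t_k]\subset[s_{j-1},s_j]$. By \eqref{split}, $\mc Z^N_t(H_N)=\sum_k\mc Z^N_{t_{k-1},t_k}(P^N_{t-t_k}H_N)$. By \eqref{ZM}, the difference to be estimated therefore equals
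\[
\sum_{k=1}^{t/\delta}\Big\{\mc Z^N_{t_{k-1},t_k}\big(P^N_{t-t_k}H_N-\psi_k\big)+\int_{t_{k-1}}^{t_k}\mc Z^N_{t_{k-1},r}(A_N\psi_k)\,dr\Big\}.
\]
The $k$th summand is $\mc F_{t_k}$-measurable and has conditional mean zero given $\mc F_{t_{k-1}}$. So the summands are orthogonal. We have $\lim_N\|P^N_{t-t_k}H_N-\psi_k\|_2\le\eps$. Also $\|A_N\psi_k\|_2\le\max_j\|A_N\varphi_j\|_2\le C$, with $C$ independent of $\delta$. By Lemma \ref{lem:var} and \eqref{vN}, the upper limit in the statement is at most
\[
\frac t\delta\big(2C_0\,\delta\,\eps^2+C\delta^{11/4}\big).
\]
That upper limit does not depend on $\delta$, so we may let $\delta\to0$.
\end{proof}

\subsection{Tightness.}
For a step function $f$ and $b\in\R$, write $[f]_b^2=\la f,(1-A_N)^bf\ra$. The second part of the next lemma is a variant of the factorization method of \cite{DKZ}.

\begin{lemma}\label{lem:smooth}
Let $f$ be an integrable step function.
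\begin{enumerate}[(i)]
\item If $0\le t-s\le1$, then $\E[\mc Z^N_{s,t}(f)^2]\le C\int_0^{t-s}r^{-1/4}\|P^N_rf\|_2^2\,dr$.
\item For every stopping time $S\le T$, we have $\E[\mc Z^N_S(f)^2]\le C[f]_{1/2}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\delta_k=2^{-k}(t-s)$. By Lemma \ref{lem:var}, $\mc Z^N_{t-\delta_k,t}(f)\to0$ in $L^2(\P)$ as $k\to\infty$. So \eqref{split} gives the orthogonal expansion
\[
\mc Z^N_{s,t}(f)=\sum_{k\ge1}\mc Z^N_{t-2\delta_k,\,t-\delta_k}(P^N_{\delta_k}f).
\]
By \eqref{vN}, the $k$th term has second moment at most $C\delta_k^{3/4}\|P^N_{\delta_k}f\|_2^2$. Since $\|P^N_rf\|_2$ is nonincreasing in $r$, this is at most $C\int_{\delta_k/2}^{\delta_k}r^{-1/4}\|P^N_rf\|_2^2\,dr$. Sum over $k$.

(ii) For $\lambda\ge0$ we have $\int_0^1r^{-1/4}e^{-2\lambda r}dr\le C(1+\lambda)^{-3/4}$. By (i), the spectral theorem and \eqref{split}, every integrable step function $h$ satisfies
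\begin{equation}\label{negative}
\E[\mc Z^N_s(h)^2]\le C(1+s)[h]_{-3/4}^2\qquad\text{for all }s\ge0 .
\end{equation}
Take $h=(1-A_N)^{5/8}f$. This function is integrable, since $A_N$ is bounded on $\ell^1$ and generates a contraction semigroup there. Moreover
\[
f=\frac1{\Gamma(5/8)}\int_0^\infty r^{-3/8}e^{-r}P^N_rh\,dr .
\]
The strong Markov property gives $\mc Z^N_S(P^N_rh)=\E[\mc Z^N_{S+r}(h)\,|\,\mc F_S]$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
\E[\mc Z^N_S(f)^2]\le C\int_0^\infty r^{-3/4}e^{-r}dr\;\E\int_0^\infty e^{-r}\mc Z^N_{S+r}(h)^2\,dr\le Ce^T\int_0^\infty e^{-s}\,\E[\mc Z^N_s(h)^2]\,ds .
\]
Now use \eqref{negative} and $[h]_{-3/4}=[f]_{1/2}$.
\end{proof}

\begin{lemma}\label{lem:tight2}
If $H_N$ is a regular approximation, then $\mc Z^N(H_N)$ is tight in $D([0,T],\R)$, with continuous limit points. Under the assumptions of Theorem \ref{thm:fl}(ii), the same holds for $\mc Y^N(H_N)$.
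\end{lemma}

\begin{proof}
For a stopping time $S\le T$ and $0<\theta\le1$,
\[
\mc Z^N_{S+\theta}(H_N)-\mc Z^N_S(H_N)=\mc Z^N_{S,S+\theta}(H_N)+\mc Z^N_S(P^N_\theta H_N-H_N).
\]
The first term has second moment at most $C\theta^{3/4}$. Since $(1+\lambda)^{1/2}(1-e^{-\theta\lambda})^2\le\sqrt\theta\,(1+\lambda)$, Lemma \ref{lem:smooth}(ii) bounds the second moment of the other term by $C\sqrt\theta\,[H_N]_1^2\le C\sqrt\theta$. The second moments at fixed times are bounded, so Aldous' criterion applies. The limits are continuous by \eqref{jumps}.

The difference $\mc Y^N_t(H_N)-\mc Z^N_t(H_N)=\mc Y^N_0(P^N_tH_N)$ has bounded second moment at $t=0$, and
\[
\E\int_0^T\Big(\frac d{dt}\mc Y^N_0(P^N_tH_N)\Big)^2dt\le C\int_0^\infty\|A_NP^N_tH_N\|_2^2\,dt\le C\mc E_N(H_N).
\]
Bounded sets of $\mc H^1(0,T)$ are precompact in $C([0,T])$, so this difference is tight in $C([0,T])$.
\end{proof}

\subsection{The occupation time of the membrane.}

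\begin{proof}[Proof of Theorem \ref{thm:trace}]
For an integer $\ell\ge1$ let
\[
f^\ell_N(x)=\frac N\ell\,\one_{\{-\ell<x_1\le0\}}H(x^\perp/N),\qquad f_N=f^1_N .
\]
The expression whose limit we seek is the variance of $\int_0^t\mc Y^N_s(f_N)\,ds$.

\emph{Step 1: a trace inequality.} The bonds in the half-space $\{x_1\le0\}$ have rate one. For a square-integrable step function $v$ and $0\le j<\ell$,
\[
|v(0,x^\perp)-v(-j,x^\perp)|^2\le(\ell-1)\sum_{i\le0}|v(i,x^\perp)-v(i-1,x^\perp)|^2 .
\]
Averaging over $j$ and applying Cauchy--Schwarz in $x^\perp$ gives the first of the bounds
\begin{equation}\label{traceineq}
\la f_N-f^\ell_N,v\ra^2\le C\,\frac{\ell-1}N\,\mc E_N(v),\qquad\|f^\ell_N\|_2^2\le C\,\frac N\ell .
\end{equation}
The second is immediate. Since $\mc E_N(P^N_rv)\le r^{-1}\|v\|_2^2$, duality in $L^2$ gives
\begin{equation}\label{traceP}
\|P^N_r(f_N-f^\ell_N)\|_2^2\le C\,\frac{\ell-1}{Nr}.
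\end{equation}
With $\ell=\lceil N\sqrt r\rceil$ we obtain $\|P^N_rf_N\|_2^2\le Cr^{-1/2}$ for all $r>0$.

With $\ell=\lceil\eps N\rceil$, the functions $f^\ell_N$ converge in $L^2$, and so do the functions $P^N_rf^\ell_N$. As $\eps$ is arbitrary, \eqref{traceP} shows that $(P^N_rf_N)_N$ is a Cauchy sequence in $L^2$. Its limit $G_r$ satisfies $\|G_r\|_2^2\le Cr^{-1/2}$ and $T_sG_r=G_{r+s}$. Explicitly,
\[
G_r=\lim_{\eps\to0}T_r\big(\eps^{-1}\one_{\{-\eps<u_1\le0\}}H(u^\perp)\big).
\]

\emph{Step 2: the limit.} For $0<\delta\le s\wedge1$, \eqref{split} gives
\[
\mc Y^N_s(f_N)=\mc Y^N_0(P^N_sf_N)+\mc Z^N_{s-\delta}(P^N_\delta f_N)+\mc Z^N_{s-\delta,s}(f_N).
\]
By \eqref{product} and \eqref{traceineq}, the first term has second moment at most $Cg_N/N$, which tends to zero. By Lemma \ref{lem:smooth}(i), the last has second moment at most $C\int_0^\delta r^{-3/4}dr\le C\delta^{1/4}$. Taking $\delta=s\wedge1$ and using \eqref{negative} for the middle term, which vanishes if $s\le1$, we see that $\E[\mc Y^N_s(f_N)^2]$ is bounded uniformly in $N$ and $s\le t$.

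For fixed $\delta$, Theorem \ref{thm:fl}(i) applies to the middle term, because $P^N_\delta f_N$ approximates $G_\delta$. Letting $N\to\infty$ and then $\delta\to0$, we obtain
\[
\E\big[\mc Y^N_s(f_N)\mc Y^N_{s'}(f_N)\big]\longrightarrow\int_0^{s\wedge s'}\la\chi_r,G_{s-r}G_{s'-r}\ra\,dr\qquad\text{for }s,s'>0 .
\]
By dominated convergence and Fubini's theorem, the limit in the theorem exists and equals
\begin{equation}\label{Vt}
\int_0^t\Big\la\chi_r,\Big(\int_0^{t-r}G_s\,ds\Big)^2\Big\ra\,dr<\infty .
\end{equation}

\emph{Step 3: positivity.} If $c\le\rho_0\le1-c$ for some $c>0$, the same bounds hold for $\rho_r$, so $\chi_r\ge c^2$. It suffices to show that $\int_0^aG_s\,ds\ne0$ for all small $a>0$.

Since $H\not\equiv0$, there is $\varphi\in C_c^\infty(\R^d)$ with $\int H(u^\perp)\varphi(0,u^\perp)\,du^\perp=1$. Then $\la f_N,\varphi\ra\to1$ and $\mc E_N(\Pi_N\varphi)\le C$. By the spectral theorem, $v=P^N_s\varphi-\Pi_N\varphi$ satisfies $\|v\|_2^2\le Cs$ and $\mc E_N(v)\le C$. So \eqref{traceineq} with $\ell=\lceil N\sqrt s\rceil$ gives $|\la f_N,v\ra|\le Cs^{1/4}$. In the limit, $|\la G_s,\varphi\ra-1|\le Cs^{1/4}$. Hence $\int_0^a\la G_s,\varphi\ra\,ds>0$ for small $a$, as required.
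\end{proof}

\end{document}
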